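\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\jmp}[1]{\llbracket#1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\trho}{\tilde\rho}

\begin{document}
\title{\sc The sharp number of unknowns per wavelength for discontinuous Galerkin methods on polygonal and polyhedral grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
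\maketitle

\begin{abstract}
We determine the resolution that a high-order discontinuous Galerkin method on polytopic grids needs in order to propagate waves through a coupled poroelastic--acoustic medium. Let $k$ be the largest wavenumber in a subdomain, and let $h$ and $p$ be the diameter and the degree of an element. If $kh/p$ stays below $2$, if $p$ grows logarithmically with the frequency, and if a thin boundary layer is refined, then the error decays faster than any prescribed power of the frequency, also over polynomially long times. If $kh/p$ stays above $2$ on convex elements that fill a positive volume, then no method using these spaces converges. As a consequence, the optimal asymptotic number of unknowns per scalar field on grids of convex elements is exactly $2\pi$ per square wavelength in two dimensions and $\pi^2$ per cubic wavelength in three. Tensor-product spectral elements need at least $\pi^2$ and $\pi^3$, and simplicial elements need more. Regular hexagons and truncated octahedra already improve on both.
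\end{abstract}

\section{Introduction}

This paper is concerned with the cost of simulating an acoustic wave that enters a poroelastic body, when the domain is many wavelengths across. The model couples Biot's equations \cite{Biot} to the acoustic wave equation through an interface with open, sealed or imperfect pores \cite{CL}. Problems of this kind occur in geophysics, noise control and medical ultrasound. Their size is set by the number of unknowns that must be spent on each wavelength.

Antonietti, Botti, Mazzieri and Nati Poltri \cite{ABMN} introduced a high-order discontinuous Galerkin method on polygonal and polyhedral grids (PolyDG) for this model, and proved stability and $hp$-error estimates. We refer to \cite{CDGH,CDG} for the general PolyDG theory and to \cite{ABM} for other wave problems. The estimates in \cite{ABMN} describe convergence to a fixed solution. They do not say how fine a grid must be at a given frequency, nor whether polytopic elements are any cheaper than classical ones. The dispersion study in \cite{AM} found that polygonal grids behave much like simplicial and quadrilateral grids.

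In one dimension, polynomials of high degree need $\pi$ unknowns per wavelength \cite{GO}. On uniform tensor-product grids the corresponding threshold $kh\approx2p$ was obtained by dispersion analysis in \cite{Ainsworth,AMM}. On unstructured grids, Melenk and Sauter \cite{MS1,MS2} proved that the $hp$-FEM for the Helmholtz equation is free of pollution if $p\ge C\log k$ and $kh/p\le c$. Their result has been extended to discontinuous methods \cite{MPS} and to general media \cite{LSW,GMS}; see the survey \cite{GS}. These works give quasi-optimality for all $L^2$ data, but $c$ is an unspecified small constant. They therefore fix the order $k^d$ of the cost and leave its size open, so they cannot rank one type of grid against another.

The aim of this paper is to find the exact threshold and the exact cost, for the time-dependent coupled problem with sources of frequency at most $\omega$. We prove the following.
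\begin{itemize}
\item[(i)] If $kh\le2\theta p$ with $\theta<1$ away from a thin refined layer, the PolyDG method is free of pollution, whatever the shape of the elements (Theorem~\ref{thm:error}).
\item[(ii)] If $kh\ge2\theta p$ with $\theta>1$ on convex elements of non-vanishing total volume, every method fails (Theorem~\ref{thm:nec}).
\item[(iii)] The asymptotic numbers of unknowns are those of Table~\ref{tab} (Theorems~\ref{thm:lower} and~\ref{thm:upper}). The optimum over grids of convex elements is $(2\pi)^d/(d!\,|B_1|)$, where $B_1$ is the unit ball. For $d=1$ this expression equals $\pi$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Elements & Result & $d=2$ & $d=3$\\ \hline
Simplices, total degree & lower bound & $2\pi^2/\sqrt3\approx11.40$ & $\sqrt2\,\pi^3\approx43.85$\\
Tensor-product spectral elements & lower bound & $\pi^2\approx9.87$ & $\pi^3\approx31.01$\\
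Hexagons, truncated octahedra & exact & $4\pi^2/(3\sqrt3)\approx7.60$ & $5\sqrt5\,\pi^3/24\approx14.44$\\
Best convex polytopic grids & exact & $2\pi\approx6.28$ & $\pi^2\approx9.87$\\ \hline
\end{tabular}
\caption{Unknowns per scalar field and per (wavelength)$^d$, as $\omega\to\infty$.}\label{tab}
\end{table}

As far as we know, these results are new even for the scalar wave equation, which is included as a special case. They show that polytopic elements reduce the leading-order number of unknowns below that of every simplicial or spectral element grid.

Several ingredients come from earlier work. The Laplace-domain energy argument goes back to \cite{BHD}. The use of ellipticity at high spatial frequencies is the basis of \cite{MS1,LSW}; here we cut exactly at the physical wavenumber. The approximation of band-limited functions by polynomials goes back to Bernstein; see \cite{Ganzburg} for several variables. That the resolving power of total-degree polynomials on a cube is limited by its diagonal was stressed by Trefethen \cite{Tref}. Related descriptions of multivariate polynomial spaces are given in \cite{BL,Huang}.

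The paper is organized as follows. Section~\ref{sec:model} presents the model and the class of sources, and Section~\ref{sec:dg} the method and its stability. The error estimate is proved in Section~\ref{sec:error} and its sharpness in Section~\ref{sec:sharp}. In Section~\ref{sec:count} we count the unknowns, and in Section~\ref{sec:concl} we discuss the scope of the results. Appendix~\ref{app} contains the proofs of two technical lemmas.

\section{The physical model and its frequency-domain form}\label{sec:model}

Let $\Omega_p,\Omega_a\subset\R^d$, $d=2,3$, be disjoint bounded open sets with $C^\infty$ boundaries, occupied by the poroelastic medium and by the fluid. One of them may be empty. We assume that $\Gamma_I=\partial\Omega_p\cap\partial\Omega_a$ is a union of connected components of each boundary, as for a porous body immersed in a fluid. For $\#\in\{p,a\}$ we set $\Gamma_{\#D}=\partial\Omega_\#\setminus\Gamma_I$, and $\bm n$ is the outer normal to $\Omega_p$.

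Functions may be complex valued. We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ products on volumes and surfaces, $\norm\cdot$ for the $L^2$ norm and $\norm\cdot_j$ for the $H^j$ norm, each field being taken on its own domain. The frequency $\omega$ is large, and the final time satisfies $T\ge1$. The constant hidden in $\lesssim$ may depend on the geometry, on the fixed coefficients and on the fixed parameters of a statement. It does not depend on $\omega$, $T$, the data, the grid or the degrees.

\subsection{The poro-elasto-acoustic problem}

The unknown $U=(\bm u,\bm w,\varphi)$ consists of the solid displacement, the filtration displacement and the acoustic potential. Let $\CC\bm\epsilon=2\mu\bm\epsilon+\lambda\operatorname{tr}(\bm\epsilon)\bm I$, and let $P=P(U)=-m\nabla\cdot(\beta\bm u+\bm w)$ be the pore pressure. As in \cite{ABMN}, we consider
\begin{equation}\label{eq:pde}
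\begin{aligned}
\rho\ddot{\bm u}+\rho_f\ddot{\bm w}-\nabla\cdot\CC\bm\epsilon(\bm u)+\beta\nabla P&=\bm f&&\text{in }\Omega_p,\\
\rho_f\ddot{\bm u}+\rho_w\ddot{\bm w}+b\dot{\bm w}+\nabla P&=\bm g&&\text{in }\Omega_p,\\
\rho_ac_a^{-2}\ddot\varphi-\rho_a\Delta\varphi&=f_a&&\text{in }\Omega_a,
\end{aligned}
\end{equation}
with zero initial data, with $\bm u=\bm0$ and $\bm w\cdot\bm n=0$ on $\Gamma_{pD}$, with $\varphi=0$ on $\Gamma_{aD}$, and with
\begin{equation}\label{eq:interface}
(\beta P\bm I-\CC\bm\epsilon(\bm u))\bm n=\rho_a\dot\varphi\,\bm n,\qquad
(\dot{\bm u}+\dot{\bm w})\cdot\bm n=-\partial_{\bm n}\varphi,\qquad
\tau(P-\rho_a\dot\varphi)=(1-\tau)\dot{\bm w}\cdot\bm n
\end{equation}
on $\Gamma_I$. The coefficients are constants with $\rho,\rho_f,\rho_w,\rho_a,c_a,\mu,m,\beta>0$, $\lambda\ge0$ and $\rho_0:=\rho-\rho_f^2/\rho_w>0$. The interface permeability $\tau\in[0,1]$ is fixed, and $b\ge0$ is the viscosity divided by the bulk permeability. Set
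\[
\mathsf S=\begin{pmatrix}\lambda+2\mu+\beta^2m&\beta m\\ \beta m&m\end{pmatrix},\qquad
\mathsf M=\begin{pmatrix}\rho&\rho_f\\ \rho_f&\rho_w\end{pmatrix},\qquad
\mathsf E=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The matrices $\mathsf S$ and $\mathsf M$ are positive definite. The speed $c_{\rm slow}$ of the slow compressional wave is the square root of the smallest eigenvalue of $\mathsf M^{-1}\mathsf S$.

\begin{assumption}\label{ass:visc}
One of the following holds, and defines the speed $c_p$.
\begin{itemize}
\item[(V1)] $b\ge0$ is independent of $\omega$. Then $c_p=\min\{c_{\rm slow},\sqrt{\mu/\rho_0}\}$.
\item[(V2)] $b_0\omega\le b\le b_1\omega$ for fixed $b_0,b_1>0$. Then $c_p=\sqrt{\mu/\rho}$.
\end{itemize}
\end{assumption}

Case (V1) contains the inviscid medium. In case (V2) the frequency is kept proportional to Biot's critical frequency $b/\rho_w$, and $b_0\ge\rho_w$ is the low-frequency range. The wavenumber in $\Omega_\#$ and the volume of $\Omega_\#$ measured in wavelengths are
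\[
k_\#=\omega/c_\#,\qquad \mathcal N_\#=|\Omega_\#|\,(k_\#/2\pi)^d .
\]

The sources $F_p=(\bm f,\bm g)$ and $F_a=f_a$ are given on $\R\times\R^d$, vanish for $t<0$, and enter \eqref{eq:pde} by restriction. Let $\widetilde F_\#(\nu,\xi)$ be the space-time Fourier transform of $e^{-t/T}F_\#$. For $n\in\mathbb N$ we measure $F=(F_p,F_a)$ by
\begin{equation}\label{eq:datanorm}
\norm F_{\omega,n}^2=\sum_{\#}\iint\big(1+(|\nu|-\omega)_++(|\xi|-k_\#)_+\big)^{2n}\,|\widetilde F_\#(\nu,\xi)|^2\,d\xi\,d\nu .
\end{equation}
The weight equals one on the band $|\nu|\le\omega$, $|\xi|\le k_\#$. For example, suppose that $F_\#=\chi H_\#$, where $H_\#$ has its spectrum in this band and $\chi\in C_c^\infty((0,\infty)\times\R^d)$ is a fixed window. Then $\norm F_{\omega,n}\lesssim\norm H_{L^2}$ for every $n$, by Young's inequality.

\subsection{Weak formulation and stability estimates}

For $\tau>0$ let $\zeta=(1-\tau)/\tau$ and $\iota=1$; for $\tau=0$ let $\zeta=\iota=0$. The space $\HH$ consists of the triples $V=(\bm v,\bm z,\psi)\in\bm H^1(\Omega_p)\times\bm H(\mathrm{div},\Omega_p)\times H^1(\Omega_a)$ that satisfy the conditions on $\Gamma_{pD}$ and $\Gamma_{aD}$, with $\bm z\cdot\bm n\in L^2(\Gamma_I)$ if $0<\tau<1$ and $\bm z\cdot\bm n=0$ on $\Gamma_I$ if $\tau=0$. We define
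\begin{align*}
\mathcal M(U,V)&=(\rho\bm u+\rho_f\bm w,\bm v)+(\rho_f\bm u+\rho_w\bm w,\bm z)+(\rho_ac_a^{-2}\varphi,\psi),\\
\mathcal A(U,V)&=(\CC\bm\epsilon(\bm u),\bm\epsilon(\bm v))+(m^{-1}P(U),P(V))+(\rho_a\nabla\varphi,\nabla\psi),\\
\mathcal B(U,V)&=(b\bm w,\bm z)+\langle\zeta\bm w\cdot\bm n,\bm z\cdot\bm n\rangle_{\Gamma_I},\\
\mathcal C(U,V)&=\langle\rho_a\varphi,(\bm v+\iota\bm z)\cdot\bm n\rangle_{\Gamma_I}-\langle\rho_a(\bm u+\iota\bm w)\cdot\bm n,\psi\rangle_{\Gamma_I}.
\end{align*}
Throughout, $s=\sigma+i\nu$ with $\sigma=1/T\in(0,1]$. The Laplace transform of the solution solves the following problem, with $G$ the Laplace transform of $F$: find $U\in\HH$ such that
\begin{equation}\label{eq:weak}
a_s(U,V):=\big(s^2\mathcal M+s\mathcal B+s\mathcal C+\mathcal A\big)(U,V)=(G,V)\qquad\forall V\in\HH .
\end{equation}
Let $\tn V_s^2=(|s|^2\mathcal M+\mathcal A+\mathcal B)(V,V)$. Since $\mathcal C(V,V)$ is purely imaginary,
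\begin{equation}\label{eq:coer}
\Real\big[\bar s\,a_s(V,V)\big]=\big(\sigma|s|^2\mathcal M+\sigma\mathcal A+|s|^2\mathcal B\big)(V,V)\ge\sigma^2\tn V_s^2 .
\end{equation}
By Korn's inequality and the Lax--Milgram lemma, \eqref{eq:weak} is uniquely solvable. Since $|s|\norm V\lesssim\tn V_s$,
\begin{equation}\label{eq:stab}
\tn U_s\lesssim T^2\norm G,\qquad \norm U\lesssim T^3\norm G .
\end{equation}

\begin{definition}
Let $0<\varepsilon\le1/3$. The pair $(s,G)$ is \emph{$\varepsilon$-admissible} if $|\nu|\le(1+\varepsilon)\omega$ and each $G_\#\in L^2(\R^d)$ has its spectrum in $\{|\xi|\le(1+\varepsilon)k_\#\}$. In this case $\norm G$ denotes the norm on $\R^d$.
\end{definition}

The next lemma is proved in Appendix~\ref{app}. What matters is that each derivative costs one power of $\omega$ and no further power of $T$.

\begin{lemma}\label{lem:reg}
If $(s,G)$ is $\varepsilon$-admissible, the solution of \eqref{eq:weak} is smooth up to the boundary of each subdomain, and $\norm U_j\lesssim T^5\omega^{j+1}\norm G$ for every $j\ge0$.
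\end{lemma}

\section{The semi-discrete formulation and its stability}\label{sec:dg}

A grid $\mathcal T_h=\mathcal T_h^p\cup\mathcal T_h^a$ is a finite partition of each $\Omega_\#$ into elements $\kappa$. An element is the intersection of $\Omega_\#$ with a finite union of polytopes. It may be non-convex or disconnected, and it is curved where it meets $\partial\Omega_\#$. By $\partial\kappa$ we mean the essential boundary, so that the divergence theorem holds on $\kappa$ \cite{EG}.

Each element has a diameter $h_\kappa$ and a degree $p_\kappa\ge1$, and carries the space $\mathcal P_{p_\kappa}$ of polynomials of total degree at most $p_\kappa$. The resulting broken scalar space on $\Omega_\#$ is $V_h^\#$, and $\bm V_h=(V_h^p)^d\times(V_h^p)^d\times V_h^a$. We fix numbers $\Theta_\kappa$ such that
\begin{equation}\label{eq:trace}
\norm q_{L^2(\partial\kappa)}^2\le\Theta_\kappa\norm q^2_{L^2(\kappa)}\qquad\forall q\in\mathcal P_{p_\kappa}.
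\end{equation}
On polytopic-regular grids one can take $\Theta_\kappa\simeq p_\kappa^2/h_\kappa$ \cite{CDGH}. The choice $q=1$ gives $|\partial\kappa|\le\Theta_\kappa|\kappa|$. We only need the following weak hypothesis.

\begin{assumption}\label{ass:poly}
For a fixed $a\ge1$, one has $T\le\omega^a$ and $\Theta_\kappa\le\omega^a$ for all $\kappa\in\mathcal T_h$.
\end{assumption}

\subsection{Semi-discrete PolyDG formulation}

Let $\mathcal F^\#$ be the set of faces of $\mathcal T_h^\#$ that do not lie on $\Gamma_I$. We use the usual averages $\avg\cdot$, jumps $\jmp\cdot$ and normal jumps $\jmp\cdot_{\bm n}$, which are one-sided on $\Gamma_{\#D}$. From now on derivatives are taken elementwise. On each face the penalty is $\alpha=\alpha_0\max\Theta_\kappa$, the maximum being over the adjacent elements. Set
\begin{align*}
\mathcal J(U,V)={}&\langle\avg{\CC\bm\epsilon(\bm u)},\jmp{\bm v}\rangle_{\mathcal F^p}-\langle\avg{P(U)},\jmp{\beta\bm v+\bm z}_{\bm n}\rangle_{\mathcal F^p}\\
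&+\langle\avg{\rho_a\nabla\varphi},\jmp\psi\rangle_{\mathcal F^a}-(1-\iota)\langle P(U),\bm z\cdot\bm n\rangle_{\Gamma_I},\\
\mathcal S(U,V)={}&\langle\alpha\jmp{\bm u},\jmp{\bm v}\rangle_{\mathcal F^p}+\langle\alpha\jmp{\beta\bm u+\bm w}_{\bm n},\jmp{\beta\bm v+\bm z}_{\bm n}\rangle_{\mathcal F^p}\\
&+\langle\alpha\jmp\varphi,\jmp\psi\rangle_{\mathcal F^a}+(1-\iota)\langle\alpha\bm w\cdot\bm n,\bm z\cdot\bm n\rangle_{\Gamma_I},
\end{align*}
and $\mathcal A_h(U,V)=\mathcal A(U,V)-\mathcal J(U,V)-\overline{\mathcal J(V,U)}+\mathcal S(U,V)$. The method is to find $U_h(t)\in\bm V_h$, with zero initial data, such that
\begin{equation}\label{eq:dg}
\mathcal M(\ddot U_h,V)+(\mathcal B+\mathcal C)(\dot U_h,V)+\mathcal A_h(U_h,V)=(F,V)\qquad\forall V\in\bm V_h .
\end{equation}
For $\tau>0$ this is the scheme of \cite{ABMN}, up to constant factors in the penalties. For $\tau=0$ our interface terms are slightly different: they impose $\bm w\cdot\bm n=0$ directly.

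The Laplace transform of \eqref{eq:dg} is
\begin{equation}\label{eq:dgs}
a_{s,h}(U_h,V):=\big(s^2\mathcal M+s\mathcal B+s\mathcal C+\mathcal A_h\big)(U_h,V)=(G,V)\qquad\forall V\in\bm V_h .
\end{equation}
Elementwise integration by parts and \eqref{eq:interface} show that a smooth solution of \eqref{eq:weak} also satisfies \eqref{eq:dgs}.

\subsection{Stability analysis}

We add $\mathcal S(V,V)$ to the definition of $\tn V_s^2$. This changes nothing on $\HH$, where the penalized jumps vanish. The energy norm in the time domain is
\[
\norm{V(t)}_{\rm E}^2=\mathcal M(\dot V,\dot V)(t)+(\mathcal A+\mathcal S+\mathcal B)(V,V)(t).
\]

\begin{lemma}\label{lem:dstab}
If $\alpha_0$ is large enough, depending only on the material coefficients other than $b$, then
\[
\Real[\bar s\,a_{s,h}(V,V)]\ge\tfrac12\sigma^2\tn V_s^2\qquad\forall V\in\bm V_h .
\]
The solution of \eqref{eq:dgs} satisfies $\tn{U_h}_s\lesssim T^2\norm G$.
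\end{lemma}
\begin{proof}
For $V\in\bm V_h$ and any piecewise smooth $W$, the Cauchy--Schwarz inequality and \eqref{eq:trace} give
\begin{equation}\label{eq:J}
|\mathcal J(V,W)|\le C\alpha_0^{-1/2}\mathcal A(V,V)^{1/2}\mathcal S(W,W)^{1/2}.
\end{equation}
Hence $\mathcal A_h(V,V)\ge\frac12(\mathcal A+\mathcal S)(V,V)$ for large $\alpha_0$. Both claims now follow as in \eqref{eq:coer} and \eqref{eq:stab}.
\end{proof}

We fix such an $\alpha_0$ for the rest of the paper.

\section{Error analysis for the semi-discrete formulation}\label{sec:error}

The proof has three steps. Away from the boundaries, the solution is band-limited up to a negligible remainder. Band-limited functions are approximated exponentially well when $kh<2p$. Finally, the method amplifies the approximation error by at most a power of $\omega$.

Let $L_\#(s,\xi)$ be the symbol of the Laplace-transformed equations \eqref{eq:pde} in $\Omega_\#$. We put
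\begin{equation}\label{eq:trho}
\trho=\rho_w+b/s,\qquad\text{so that}\quad\Real\trho\ge\rho_w,\quad\text{and}\quad|s\trho|\lesssim\omega\ \text{ if }|\nu|\le2\omega .
\end{equation}

\begin{lemma}\label{lem:symbol}
If $|\nu|\le(1+\varepsilon)\omega$ and $|\xi|\ge(1+2\varepsilon)k_\#$, then $L_\#(s,\xi)$ is invertible, and $|\partial_\xi^\gamma L_\#^{-1}|\lesssim T^2|\xi|^{-|\gamma|}$ for every multi-index $\gamma$.
\end{lemma}
\begin{proof}
Let $r=(1+\varepsilon)/(1+2\varepsilon)<1$, so that $|\nu|\le rc_\#|\xi|$. In the fluid, $L_a=\rho_a(|\xi|^2+s^2/c_a^2)$ has real part at least $\rho_a(1-r^2)|\xi|^2$, and the claim follows.

In the poroelastic medium, let $\Pi=\xi\xi^T/|\xi|^2$. Then $L_p=L_\parallel\otimes\Pi+L_\perp\otimes(\bm I-\Pi)$, where
\[
L_\parallel=|\xi|^2\mathsf S+s^2\mathsf M+sb\,\mathsf E,\qquad
L_\perp=\begin{pmatrix}\mu|\xi|^2+s^2\rho&s^2\rho_f\\ s^2\rho_f&s^2\trho\end{pmatrix}.
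\]
With $D=\mu|\xi|^2+s^2(\rho-\rho_f^2/\trho)$ and $\mathsf y=(1,-\rho_f/\trho)^T$, we have
\[
L_\perp^{-1}=D^{-1}\mathsf y\mathsf y^T+(s^2\trho)^{-1}\mathsf E,\qquad|\mathsf y|\lesssim1,\qquad|s^2\trho|^{-1}\lesssim T^2 .
\]
For $\gamma\ne0$, the derivatives $\partial^\gamma_\xi D$ and $\partial^\gamma_\xi L_\parallel$ are $O(|\xi|^{2-|\gamma|})$, and $\partial^\gamma_\xi\Pi=O(|\xi|^{-|\gamma|})$. It is therefore enough to prove that
\[
|D|\gtrsim|\xi|^2\qquad\text{and}\qquad|L_\parallel^{-1}|\lesssim|\xi|^{-2}.
\]

\emph{Case (V1).} Since $|1/\rho_w-1/\trho|\le b/(\rho_w^2|s|)$, we have $D=\mu|\xi|^2-\nu^2\rho_0+O(\omega)$. Moreover $\nu^2\rho_0\le r^2\mu|\xi|^2$, which gives the first bound. The Hermitian part of $L_\parallel$ is at least $|\xi|^2\mathsf S-\nu^2\mathsf M\ge(1-r^2)|\xi|^2\mathsf S$, because $\mathsf S\ge c_p^2\mathsf M$. This gives the second.

\emph{Case (V2).} The number $1/\trho$ lies in the disc with diameter $[0,1/\rho_w]$. Hence $|\rho-\rho_f^2/\trho|\le\rho$, and $|D|\ge(1-r^2)\mu|\xi|^2-\rho$. Next, let $\hat\nu=\nu/|\xi|$ and $\hat b=b/|\xi|$. Then
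\[
|\xi|^{-2}L_\parallel=\mathsf S-\hat\nu^2\mathsf M+i\hat\nu\hat b\,\mathsf E+O(\omega^{-1}),
\]
and $(\hat\nu,\hat b)$ lies in the compact set $\{|\hat\nu|\le rc_p,\ b_0|\hat\nu|/2\le\hat b\le b_1c_p\}$. It remains to check that the leading matrix is invertible on this set. For $\hat\nu=0$ it equals $\mathsf S$. For $\hat\nu\ne0$, let $(x_1,x_2)$ be a null vector. The imaginary part of the associated quadratic form is $\hat\nu\hat b|x_2|^2$, so $x_2=0$. The first row then gives $x_1=0$, because $\lambda+2\mu+\beta^2m>\mu>\hat\nu^2\rho$.
\end{proof}

For $\delta>0$ we write $\Omega_\#^\delta=\{x\in\Omega_\#:\dist(x,\partial\Omega_\#)\ge\delta\}$. The restriction of a triple $U$ to $\Omega_\#$ is denoted by $U_\#$.

\begin{lemma}\label{lem:bulk}
Let $0<\eta<1$, $\delta=\omega^{\eta-1}$ and $T\le\omega^a$. Let $U$ solve \eqref{eq:weak} for an $\varepsilon$-admissible pair $(s,G)$. There are functions $W_\#$ on $\R^d$, with spectrum in $\{|\xi|\le(1+3\varepsilon)k_\#\}$, such that for every $N$
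\[
\norm{W_\#}_{L^2(\R^d)}\lesssim T^3\norm G,\qquad\norm{U_\#-W_\#}_{C^1(\Omega_\#^\delta)}\lesssim\omega^{-N}\norm G .
\]
\end{lemma}
\begin{proof}
We drop the index $\#$. Take $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega^{\delta/2}$ and $|\partial^\gamma\chi|\lesssim\delta^{-|\gamma|}$. Take $\Psi(\xi)=\Psi_0(|\xi|/k)$, where $\Psi_0$ is smooth with values in $[0,1]$, equals $1$ on $[0,1+2\varepsilon]$, and vanishes on $[1+3\varepsilon,\infty)$. Define $W=\Psi(-i\nabla)(\chi U)$. The first bound follows from \eqref{eq:stab}.

Let $\mathcal K$ be the convolution kernel with symbol $(1-\Psi)L^{-1}$. We have
\[
L(s,-i\nabla)(\chi U)=G+R,\qquad R=(\chi-1)G+[L,\chi]U .
\]
Since $\Psi=1$ on the spectrum of $G$, it follows that $\chi U-W=\mathcal K*R$. The function $R$ vanishes in the interior of $\Omega^{\delta/2}$, and Lemma~\ref{lem:reg} gives $\norm R\lesssim\norm G+\delta^{-2}\norm U_1\lesssim T^5\omega^4\norm G$.

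The symbol of $\mathcal K$ vanishes for $|\xi|\le k$ and satisfies the bounds of Lemma~\ref{lem:symbol}. Integrating by parts $M>d+1$ times in the inverse Fourier transform, we obtain
\[
|\partial^\gamma\mathcal K(y)|\lesssim T^2\omega^{d+1}(\omega|y|)^{-M},\qquad y\ne0,\quad|\gamma|\le1 .
\]
For $x\in\Omega^\delta$ only the region $|y|\ge\delta/2$ contributes to $(\mathcal K*R)(x)$. Since $\omega\delta=\omega^\eta$, the Cauchy--Schwarz inequality gives
\[
|\partial^\gamma(U-W)(x)|\lesssim T^7\omega^{d+5-\eta M}\norm G .
\]
We conclude by taking $M$ large.
\end{proof}

The rate of approximation is governed by the positive function
\[
\varrho(\theta)=\operatorname{arccosh}(1/\theta)-\sqrt{1-\theta^2},\qquad0<\theta<1 .
\]

\begin{lemma}\label{lem:approx}
Let $W\in L^2(\R^d)$ have its spectrum in $\{|\xi|\le\Lambda\}$, where $\Lambda\ge1$. Let $\kappa$ be any subset of $\Omega_\#$ with $\Lambda h_\kappa\le2\theta p$, where $\theta<1$ and $p\ge1$. Then there is $q\in\mathcal P_p$ with
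\[
\norm{W-q}_{C^1(\overline\kappa)}\lesssim\Lambda^{1+d/2}e^{-\varrho(\theta)p}\norm W .
\]
\end{lemma}
\begin{proof}
Let $0<|\xi|\le\Lambda$. On $\kappa$, the coordinate $x\cdot\xi/|\xi|$ ranges in an interval of length $h_\kappa$. Let $y\in[-1,1]$ be the normalized coordinate on that interval. Up to a constant of modulus one, $e^{i\xi\cdot x}$ equals $e^{iAy}$ with $A=|\xi|h_\kappa/2\le\theta p$.

Choose $r>0$ with $\cosh r=1/\theta$. In the Bernstein ellipse with parameter $e^r$ we have $|e^{iAy}|\le e^{A\sinh r}\le e^{p\sqrt{1-\theta^2}}$. The $j$-th Chebyshev coefficient of $e^{iAy}$ is therefore at most $2e^{p\sqrt{1-\theta^2}-jr}$ in modulus \cite[Theorem~8.1]{ATAP}. The Chebyshev sum $q_0$ of degree $p-1$ thus has error $\lesssim e^{-\varrho(\theta)p}$ on $[-1,1]$.

Replace $e^{iAy}$ by $1+iA\int_0^yq_0$. This gives a polynomial $q_\xi\in\mathcal P_p$, depending measurably on $\xi$, with
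\[
\norm{e^{i\xi\cdot x}-q_\xi}_{C^1(\overline\kappa)}\lesssim(1+h_\kappa)\Lambda e^{-\varrho(\theta)p}\lesssim\Lambda e^{-\varrho(\theta)p}.
\]
We take $q=(2\pi)^{-d}\int\widehat W(\xi)q_\xi\,d\xi$ and use $\norm{\widehat W}_{L^1}\lesssim\Lambda^{d/2}\norm W$.
\end{proof}

\begin{lemma}\label{lem:cea}
Let Assumption~\ref{ass:poly} hold, and let $U$ and $U_h$ solve \eqref{eq:weak} and \eqref{eq:dgs} for an $\varepsilon$-admissible pair. Then, for every $U_I\in\bm V_h$,
\[
\tn{U-U_h}_s\lesssim T^2\omega^{a+2}\,\mathfrak e,\qquad\mathfrak e=\max_{\kappa\in\mathcal T_h}\norm{U-U_I}_{C^1(\overline\kappa)} .
\]
\end{lemma}
\begin{proof}
Let $E_I=U-U_I$. From $|\partial\kappa|\le\Theta_\kappa|\kappa|$ we get
\[
\sum_\kappa|\partial\kappa|\lesssim\omega^a,\qquad\sum_\kappa\Theta_\kappa^{-1}|\partial\kappa|\lesssim1 .
\]
The first bound, together with $\alpha\lesssim\omega^a$ and $|s|+b\lesssim\omega$, gives $\tn{E_I}_s\lesssim\omega^a\mathfrak e$. The second gives $|\mathcal J(E_I,V)|\lesssim\mathfrak e\,\mathcal S(V,V)^{1/2}$ for $V\in\bm V_h$. By \eqref{eq:trace},
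\[
|s\,\mathcal C(E_I,V)|\lesssim\mathfrak e\,\omega^{a/2}|s|\norm V\lesssim\mathfrak e\,\omega^{a/2}\tn V_s .
\]
By \eqref{eq:J} and the Cauchy--Schwarz inequality, the other terms of $a_{s,h}(E_I,V)$ are $\lesssim\omega\tn{E_I}_s\tn V_s$. Hence $|a_{s,h}(E_I,V)|\lesssim\omega^{a+1}\mathfrak e\tn V_s$.

Now take $V=U_h-U_I$. Consistency gives $a_{s,h}(V,V)=a_{s,h}(E_I,V)$, so Lemma~\ref{lem:dstab} gives $\tn V_s\lesssim T^2\omega^{a+2}\mathfrak e$. The triangle inequality completes the proof.
\end{proof}

We can now prove the error estimate.

\begin{theorem}[Sufficiency of $kh<2p$]\label{thm:error}
Let Assumptions~\ref{ass:visc} and~\ref{ass:poly} hold. Fix $\theta,\eta\in(0,1)$, $0<\varrho<\varrho(\theta)$ and $N>0$, and fix integers $\ell\ge(N+8a+8)/\eta$ and $n\ge N+2a+1$. Suppose that every element $\kappa\in\mathcal T_h^\#$ is of one of the following types:
\begin{itemize}
\item[] \emph{bulk:}\quad $\dist(\kappa,\partial\Omega_\#)\ge\omega^{\eta-1}$ and $k_\#h_\kappa\le2\theta p_\kappa$;
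\item[] \emph{fine:}\quad $h_\kappa\le\omega^{-1-\eta}$ and $p_\kappa\ge\ell$.
\end{itemize}
Let $p$ be the least degree of a bulk element. Then, for all large $\omega$, the solutions of \eqref{eq:pde}--\eqref{eq:interface} and \eqref{eq:dg} satisfy
\[
\sup_{0\le t\le T}\norm{(U-U_h)(t)}_{\rm E}\lesssim\big(\omega^{6a+5}e^{-\varrho p}+\omega^{-N}\big)\norm F_{\omega,n}.
\]
In particular, the error is $\lesssim\omega^{-N}\norm F_{\omega,n}$ if $p\ge\varrho^{-1}(N+6a+5)\log\omega$.
\end{theorem}
\begin{proof}
Choose $\varepsilon\le1/3$ so small that $\theta'=(1+3\varepsilon)\theta<1$ and $\varrho(\theta')\ge\varrho$. We first consider \eqref{eq:weak} and \eqref{eq:dgs} for an $\varepsilon$-admissible pair $(s,G)$, and construct $U_I$ element by element.

On a bulk element, we approximate the function $W_\#$ of Lemma~\ref{lem:bulk} by Lemma~\ref{lem:approx}, with $\Lambda=(1+3\varepsilon)k_\#$ and with $\theta'$ in place of $\theta$. For every $N'$ this gives
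\[
\norm{U-U_I}_{C^1(\overline\kappa)}\lesssim\big(T^3\omega^{5/2}e^{-\varrho p}+\omega^{-N'}\big)\norm G .
\]
On a fine element, we take a Taylor polynomial of degree $\ell$ of a Sobolev extension of $U_\#$ to $\R^d$. Since $H^{\ell+3}(\R^d)$ embeds in $C^{\ell+1}$, Lemma~\ref{lem:reg} gives
\[
\norm{U-U_I}_{C^1(\overline\kappa)}\lesssim h_\kappa^\ell\norm U_{\ell+3}\lesssim T^5\omega^{4-\eta\ell}\norm G .
\]
Lemma~\ref{lem:cea}, the bound $T\le\omega^a$ and the choice of $\ell$ now yield
\begin{equation}\label{eq:freq}
\tn{U-U_h}_s\lesssim\omega^{-1/2}\big(\omega^{6a+5}e^{-\varrho p}+\omega^{-N}\big)\norm G .
\end{equation}

We return to the time domain. Split the Laplace transform of $F$ on the line $\Real s=1/T$ as $G(\nu)+G'(\nu)$, where $G$ is the part with $|\nu|\le(1+\varepsilon)\omega$ and $|\xi|\le(1+\varepsilon)k_\#$. On the support of the remaining part, the bracket in \eqref{eq:datanorm} is $\gtrsim\omega+|\nu|$. The Cauchy--Schwarz inequality gives
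\[
\int\norm{G(\nu)}\,d\nu\lesssim\omega^{1/2}\norm F_{\omega,n},\qquad
\int\norm{G'(\nu)}\,d\nu\lesssim\omega^{1/2-n}\norm F_{\omega,n}.
\]
The error caused by $G$ is bounded by \eqref{eq:freq}. The error caused by $G'$ is $\lesssim T^2\norm{G'}$, by \eqref{eq:stab} and Lemma~\ref{lem:dstab}. Finally, $|e^{st}|\le e$ for $t\le T$, so the inversion formula gives
\[
\norm{(U-U_h)(t)}_{\rm E}\lesssim\int\tn{(\widehat U-\widehat U_h)(\sigma+i\nu)}_s\,d\nu ,
\]
where the hats denote Laplace transforms. The estimate follows.
\end{proof}

\begin{remark}
Under (V2) the condition on the bulk elements involves only the shear speed $\sqrt{\mu/\rho}$. The diffusive slow wave does not have to be resolved there, even if it is shorter. In both regimes, interface waves and the value of $\tau$ do not affect the threshold.
\end{remark}

\section{Sharpness of the resolution condition}\label{sec:sharp}

In this section and in Theorem~\ref{thm:lower} we fix $\#=a$, or $\#=p$ under (V1), and write $k=k_\#$. We consider a family of finite-dimensional spaces $V_\omega\subset L^2(\Omega_\#)$ as $\omega\to\infty$.

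\begin{definition}
The family $V_\omega$ is \emph{accurate} if, for some $n$, every source $F$ with $\norm F_{\omega,n}\le1$ admits an approximation $U_h$ whose components on $\Omega_\#$ take values in $V_\omega$, such that
\[
\norm{\dot U-\dot U_h}_{L^2((0,1)\times\Omega_\#)}\to0\qquad\text{as }\omega\to\infty,\text{ uniformly in }F.
\]
\end{definition}

The approximation may be produced by any method. The spaces $V_h^\#$ of Theorem~\ref{thm:error} are accurate when $p\ge C\log\omega$ with $C$ large.

\begin{lemma}\label{lem:pw}
If $V_\omega$ is accurate, then $\sup_{|\bm e|=1}\dist_{L^2(\Omega_\#)}(e^{ik\bm e\cdot x},V_\omega)\to0$.
\end{lemma}
\begin{proof}
For each unit vector $\bm e$ there is an amplitude $U^0$, with $|U^0|=1$, such that $e^{i(k\bm e\cdot x-\omega t)}U^0$ solves the homogeneous equations in $\Omega_\#$ with $b=0$. In the fluid this is clear. In $\Omega_p$ we take the slow compressional wave or the shear wave, whichever has speed $c_p$.

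Fix real functions $0\ne\vartheta\in C_c^\infty(0,1)$ and $\chi\in C_c^\infty(\Omega_\#)$, and set
\[
U=\vartheta(t)\chi(x)e^{i(k\bm e\cdot x-\omega t)}U^0\quad\text{in }\Omega_\#,\qquad U=0\quad\text{in the other subdomain}.
\]
This function satisfies all initial, boundary and interface conditions. It solves \eqref{eq:pde} with the source $F=e^{i(k\bm e\cdot x-\omega t)}(\omega F_1+F_0)$, because the terms of order $\omega^2$ cancel and, if $\#=p$, $b$ is fixed. The functions $F_0$ and $F_1$ are supported in a fixed compact set, and all their derivatives are bounded uniformly in $\omega$ and $\bm e$. The point $(-\omega,k\bm e)$ belongs to the band, so $\norm F_{\omega,n}\lesssim\omega$.

On the other hand, every competitor $U_h$ satisfies
\[
\norm{\dot U-\dot U_h}_{L^2((0,1)\times\Omega_\#)}\ge\omega\norm\vartheta\,\dist(\chi e^{ik\bm e\cdot x},V_\omega).
\]
Accuracy forces the last distance to tend to zero, uniformly in $\bm e$. The upper limit of the supremum in the statement is therefore at most $\norm{1-\chi}_{L^2(\Omega_\#)}$, which can be made arbitrarily small.
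\end{proof}

The following uniform version of the classical one-dimensional rule is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:1d}
For every $\theta>1$ there is $c_\theta>0$ such that
\[
\int_{-1}^1|e^{iAy}-q(y)|^2\,dy\ge c_\theta\qquad\text{for all }p\ge1,\quad|A|\ge\theta p,\quad q\in\mathcal P_p .
\]
\end{lemma}

\begin{theorem}[Threshold on convex elements]\label{thm:nec}
Let $V_\omega$ be an accurate family of broken spaces on grids of $\Omega_\#$, and let $\theta>1$. Consider the convex elements $\kappa$ whose local space is $\mathcal P_{p_\kappa}$ and for which $kh_\kappa\ge2\theta p_\kappa$. Their total volume tends to zero.
\end{theorem}
\begin{proof}
Let $\kappa$ be such an element. Choose $r\in(0,1)$, depending only on $\theta$, with $\theta'=(1-r)^2\theta>1$. Take a segment of length $h_\kappa$ in $\overline\kappa$, with midpoint $x_0$ and direction $\bm e_0$, and let $\kappa'=(1-r)x_0+r\kappa$. Then $\kappa'\subset\kappa$ and $|\kappa'|=r^d|\kappa|$. By convexity,
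\[
x+(1-r)t\bm e_0\in\kappa\qquad\text{for all }x\in\kappa',\ |t|\le h_\kappa/2 .
\]
So every line parallel to $\bm e_0$ that meets $\kappa'$ intersects $\kappa$ in a chord $I$ with $|I|\ge(1-r)h_\kappa$.

Let $\bm e\cdot\bm e_0\ge1-r$. In the normalized coordinate $y\in(-1,1)$ of $I$, the function $e^{ik\bm e\cdot x}$ is a unimodular multiple of $e^{iAy}$, where
\[
A=\tfrac12k\,(\bm e\cdot\bm e_0)\,|I|\ge\theta'p_\kappa .
\]
Any $q\in\mathcal P_{p_\kappa}$ restricts to a polynomial of degree at most $p_\kappa$ on $I$. Lemma~\ref{lem:1d} gives $\int_I|e^{ik\bm e\cdot x}-q|^2\ge\frac12c_{\theta'}|I|$. These chords cover $\kappa'$, so Fubini's theorem gives
\[
\dist^2_{L^2(\kappa)}(e^{ik\bm e\cdot x},\mathcal P_{p_\kappa})\ge\tfrac12c_{\theta'}r^d|\kappa| .
\]
The directions $\bm e$ under consideration form a spherical cap whose measure depends only on $r$ and $d$. We integrate over the unit sphere and sum over the elements. Their total volume is then at most a constant times
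\[
\int_{|\bm e|=1}\dist^2_{L^2(\Omega_\#)}(e^{ik\bm e\cdot x},V_\omega)\,d\bm e ,
\]
which tends to zero by Lemma~\ref{lem:pw}.
\end{proof}

No shape regularity is needed in Theorem~\ref{thm:nec}, and the sizes and degrees of the elements may vary arbitrarily.

\section{The number of unknowns per wavelength}\label{sec:count}

We say that \emph{almost all} elements have a property if the total volume of the other elements tends to zero. This allows for arbitrary elements along curved boundaries.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $V_\omega$ be an accurate family of broken spaces on $\Omega_\#$, where $\#=a$, or $\#=p$ under (V1).
\begin{itemize}
\item[(a)] Suppose that almost all elements are convex, carry $\mathcal P_{p_\kappa}$, and satisfy $h_\kappa^d\ge Q|\kappa|$ for a fixed $Q$. Then
\[
\liminf_{\omega\to\infty}\frac{\dim V_\omega}{\mathcal N_\#}\ge\frac{\pi^dQ}{d!}.
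\]
\item[(b)] Suppose that almost all elements are images of $(-1,1)^d$ under injective multilinear maps $\Phi_\kappa$, whose Jacobians $J_\kappa$ satisfy $\max|J_\kappa|\lesssim\min|J_\kappa|$. Suppose that they carry the mapped polynomials of degree at most $p_\kappa$ in each variable. Then
\[
\liminf_{\omega\to\infty}\frac{\dim V_\omega}{\mathcal N_\#}\ge\pi^d .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Fix $\theta>1$.

(a) By Theorem~\ref{thm:nec}, almost all elements have $p_\kappa>kh_\kappa/(2\theta)$. For these,
\[
\dim\mathcal P_{p_\kappa}\ge\frac{p_\kappa^d}{d!}\ge\Big(\frac k{2\theta}\Big)^d\frac{Q|\kappa|}{d!}.
\]
We sum over them, recall that $(k/2)^d|\Omega_\#|=\pi^d\mathcal N_\#$, and let $\theta\downarrow1$.

(b) A multilinear map is affine in each variable. Each coordinate line of $\kappa$ is thus a segment $y\mapsto x_0+y\bm t$, $|y|<1$, where $\bm t=\partial_i\Phi_\kappa$ is constant along the line. Discrete functions are polynomials of degree at most $p_\kappa$ in $y$.

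Call the line \emph{long} if $k|\bm t|\ge\theta p_\kappa$. On a long line, Lemma~\ref{lem:1d} applies with $\theta^{1/2}$ in place of $\theta$, for all $\bm e$ in the cap $\bm e\cdot\bm t\ge\theta^{-1/2}|\bm t|$. We integrate over $\bm e$ and over the long lines of each coordinate direction, and use the hypothesis on $J_\kappa$. This shows that the volume covered by long lines in $\kappa$ is at most a constant times the integral over $\bm e$ of the squared best approximation error of $e^{ik\bm e\cdot x}$ on $\kappa$. By Lemma~\ref{lem:pw}, the total volume covered by long lines tends to zero.

At every other point, Hadamard's inequality gives $|J_\kappa|\le\prod_i|\partial_i\Phi_\kappa|\le(\theta p_\kappa/k)^d$. Hence
\[
|\Omega_\#|-o(1)\le\sum_\kappa(2\theta p_\kappa/k)^d\le(2\theta/k)^d\dim V_\omega ,
\]
and we let $\theta\downarrow1$.
\end{proof}

If the degrees tend to infinity, the interior bubble functions on simplices and hexahedra account for a fraction $1-o(1)$ of the broken dimension. The corresponding bounds then also hold for continuous finite and spectral elements.

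We turn to upper bounds. Let $\mathcal G$ be a periodic tiling of $\R^d$ by convex polytopes, with finitely many tiles per period. We set $Q(\mathcal G)=\sum h_\kappa^d\big/\sum|\kappa|$, the sums being over one period.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let Assumption~\ref{ass:visc} hold, and let $T\le\omega^a$ for some $a\ge2$. Fix $\mathcal G$, $\varepsilon>0$ and $N>0$. There are an integer $n$, and grids with degrees $p_\kappa\lesssim\log\omega$, such that almost all elements are tiles of a dilate of $\mathcal G$ and, for all large $\omega$,
\[
\dim V_h^\#\le\Big(\frac{\pi^dQ(\mathcal G)}{d!}+\varepsilon\Big)\mathcal N_\#\quad(\#=p,a),\qquad
\sup_{t\le T}\norm{(U-U_h)(t)}_{\rm E}\lesssim\omega^{-N}\norm F_{\omega,n}.
\]
\end{theorem}
\begin{proof}
Fix $\theta<1$ and $\eta=1/8$, and take $\varrho$, $\ell$ and $n$ as in Theorem~\ref{thm:error}. Put $\delta=\omega^{\eta-1}$ and $H=C_0\omega^{-1}\log\omega$.

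\emph{Bulk elements.} These are the tiles of $H\mathcal G$ contained in $\Omega_\#^\delta$, with degrees $p_\kappa=\lceil k_\#h_\kappa/(2\theta)\rceil$. For $C_0$ large, the degrees satisfy the logarithmic condition of Theorem~\ref{thm:error}. There are finitely many shapes, so we can take $\Theta_\kappa\lesssim p_\kappa^2/h_\kappa=o(\omega^2)$. Since $p_\kappa\to\infty$ and $H\ll\delta\to0$, the number of bulk unknowns is
\[
(1+o(1))\sum_\kappa\frac{p_\kappa^d}{d!}=(1+o(1))\Big(\frac{k_\#}{2\theta}\Big)^d\frac{Q(\mathcal G)|\Omega_\#|}{d!}=(1+o(1))\frac{\pi^dQ(\mathcal G)}{\theta^d\,d!}\,\mathcal N_\# .
\]

\emph{Fine elements.} The other tiles that meet $\Omega_\#$ lie within distance $2\delta$ of $\partial\Omega_\#$. We subdivide them into uniformly shape-regular simplices of diameter comparable to $h_0=c_0\omega^{-1-\eta}$. This is done by uniform refinement of fixed triangulations of the tiles of $\mathcal G$.

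The boundary is smooth and $h_0\ll\delta$. Hence every simplex cut by $\partial\Omega_\#$ lies within distance $Ch_0$ of one of these simplices that is contained in $\Omega_\#$. We merge the part of the cut simplex inside $\Omega_\#$ with that interior simplex, and give all the resulting elements the degree $\ell$.

Each such element has diameter $\lesssim h_0$, contains a ball of radius $\gtrsim h_0$, and has $|\partial\kappa|\lesssim h_0^{d-1}$. For $c_0$ small it is fine in the sense of Theorem~\ref{thm:error}. By equivalence of norms on $\mathcal P_\ell$, we can take $\Theta_\kappa\lesssim h_0^{-1}=o(\omega^2)$. The number of unknowns in the fine elements is
\[
\lesssim\delta h_0^{-d}\lesssim\omega^{d-1+(d+1)\eta}\le\omega^{d-1/2}=o(\mathcal N_\#).
\]

Assumption~\ref{ass:poly} holds, so Theorem~\ref{thm:error} gives the error bound. The bound on the dimension follows by choosing $\theta$ close to $1$.
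\end{proof}

\begin{corollary}[The optimal cost]\label{cor}
Let $\#=a$, or $\#=p$ under (V1). Consider all accurate families of broken total-degree spaces on grids almost all of whose elements are convex. Then
\[
\inf\ \liminf_{\omega\to\infty}\frac{\dim V_\omega}{\mathcal N_\#}=\frac{(2\pi)^d}{d!\,|B_1|}=
\begin{cases}2\pi,&d=2,\\ \pi^2,&d=3.\end{cases}
\]
The PolyDG method approaches this value arbitrarily closely, with error $O(\omega^{-N})$ for any prescribed $N$. The other entries of Table~\ref{tab} hold as well.
\end{corollary}
\begin{proof}
The isodiametric inequality \cite{EG} states that $h_\kappa^d\ge Q_*|\kappa|$ with $Q_*=2^d/|B_1|$. Theorem~\ref{thm:lower}(a) gives the lower bound.

For the upper bound, by Theorem~\ref{thm:upper} it suffices to find tilings with $Q(\mathcal G)$ arbitrarily close to $Q_*$. Let $K$ be a convex polytope so close to a ball that $h_K^d\le(Q_*+\varepsilon)|K|$. By Vitali's covering theorem, finitely many disjoint homothetic copies of $K$ inside the unit cube cover all of it except for a volume of at most $\varepsilon$. We triangulate the remainder and cut each simplex $S$ by a cubic grid. The pieces are convex. As the spacing of the cubic grid tends to zero, the sum of the $d$-th powers of their diameters is at most $d^{d/2}|S|+o(1)$. The periodic extension of this partition therefore has $Q(\mathcal G)\le Q_*+C\varepsilon$.

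Among simplices of given diameter, the regular one has the largest volume. Theorem~\ref{thm:lower}(a) thus applies to simplicial grids with $Q=4/\sqrt3$ for $d=2$ and $Q=6\sqrt2$ for $d=3$. This gives the first row of the table, and Theorem~\ref{thm:lower}(b) gives the second.

A regular hexagon with unit edges has diameter $2$ and area $3\sqrt3/2$, so $Q=8/(3\sqrt3)$. A truncated octahedron with unit edges has diameter $\sqrt{10}$ and volume $8\sqrt2$, so $Q=5\sqrt5/4$. Both tile space periodically. Theorems~\ref{thm:lower}(a) and~\ref{thm:upper} then give matching bounds, which form the third row.
\end{proof}

For the coupled system under (V1), the optimal total number of unknowns is thus the constant of Corollary~\ref{cor} times $2d\,\mathcal N_p+\mathcal N_a$. The truncated octahedron is the Voronoi cell of the body-centred cubic lattice. This standard Voronoi grid needs asymptotically less than half the unknowns of any hexahedral spectral element grid covered by Theorem~\ref{thm:lower}(b), and less than a third of those of any tetrahedral grid.

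\section{Conclusions}\label{sec:concl}

We have shown that $kh=2p$ is the exact resolution threshold of the PolyDG method for the poro-elasto-acoustic problem. The cost of a grid of convex elements is governed by the ratio $h_\kappa^d/|\kappa|$. It is smallest for nearly round elements, which are available to polytopic methods and not to classical ones.

The results have the following limits. They are asymptotic and semi-discrete, and they count unknowns rather than operations. The constant in $p\ge C\log\omega$ has not been optimized, and no claim is made about small degrees. The upper bounds assume smooth boundaries and constant coefficients in each subdomain, so corners and edges are not treated. Under (V2), the poroelastic condition is proved to be sufficient only. Finally, the optimality statement concerns convex elements, and we do not know whether non-convex elements can improve on $2\pi$ and $\pi^2$.

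\appendix
\section{Proofs of the technical results}\label{app}

We use the standard regularity theory for the Laplace and Lam\'e operators, with Dirichlet or Neumann conditions on each component of a smooth boundary \cite[Chapter~4]{McLean}. We also use the fact that the Dirichlet-to-Neumann map of $1-\Delta$ on a smooth closed hypersurface is a classical pseudodifferential operator of order one, with principal symbol $|\xi'|$ \cite[Chapter~7, \S11]{Taylor}.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Write $G=(\bm f,\bm g,f_a)$, so that $\norm G_j\lesssim\omega^j\norm G$. Let $P=P(U)$, and let $P_a=\rho_as\varphi$ be the acoustic pressure. The second equation of \eqref{eq:pde} shows that $P\in H^1(\Omega_p)$ and that
\begin{equation}\label{eq:w}
s^2\trho\,\bm w=\bm g-\nabla P-s^2\rho_f\bm u .
\end{equation}
We eliminate $\bm w$, using also $\nabla\cdot\bm w=-P/m-\beta\nabla\cdot\bm u$, and obtain
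\begin{align}
\nabla\cdot\CC\bm\epsilon(\bm u)&=\beta\nabla P+s^2\rho\bm u+(\rho_f/\trho)(\bm g-\nabla P-s^2\rho_f\bm u)-\bm f,\label{eq:lame}\\
\Delta P&=\nabla\cdot\bm g-s^2\rho_f\nabla\cdot\bm u+s^2\trho\,(P/m+\beta\nabla\cdot\bm u),\label{eq:P}\\
\Delta P_a&=s^2c_a^{-2}P_a-sf_a .\label{eq:Pa}
\end{align}
On $\Gamma_{pD}$ we have $\bm u=\bm0$ and $\partial_{\bm n}P=\bm g\cdot\bm n$. On $\Gamma_{aD}$ we have $P_a=0$. On $\Gamma_I$ we have $\CC\bm\epsilon(\bm u)\bm n=(\beta P-P_a)\bm n$ and
\begin{equation}\label{eq:neu}
\partial_{\bm n}P=(\bm g-s^2\rho_f\bm u)\cdot\bm n-s^2\trho\,\bm w\cdot\bm n,\qquad
\partial_{\bm n}P_a=-\rho_as^2(\bm u+\bm w)\cdot\bm n .
\end{equation}

Let $X_j=\norm{\bm u}_{j+1}+\norm P_j+\norm{P_a}_j$. We prove by induction that $X_j\lesssim T^3\omega^j\norm G$. For $j=0$ this follows from \eqref{eq:stab} and Korn's inequality. For $j\ge1$, regularity for \eqref{eq:lame} gives
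\begin{equation}\label{eq:ureg}
\norm{\bm u}_{j+1}\lesssim\norm P_j+\norm{P_a}_j+|s|^2\norm{\bm u}_{j-1}+\norm{\bm u}_1+\norm G_{j-1}.
\end{equation}
By \eqref{eq:trho} and \eqref{eq:w},
\[
\norm{\nabla P}+\norm{\nabla P_a}+|s|^2\norm{\bm u}\lesssim\norm G+\omega\tn U_s ,
\]
which settles the case $j=1$.

Let $j\ge2$, and set $Y_j=\omega X_{j-1}+\omega^2X_{j-2}+\omega^{j-1}\norm G$. By \eqref{eq:trho}, the right-hand sides of \eqref{eq:P} and \eqref{eq:Pa} are $\lesssim Y_j$ in $H^{j-2}$. We claim that
\begin{equation}\label{eq:claim}
\norm P_j+\norm{P_a}_j\lesssim Y_j .
\end{equation}

If $\tau<1$, then $s\bm w\cdot\bm n=\tau(1-\tau)^{-1}(P-P_a)$ on $\Gamma_I$. Since $|s|+|s\trho|\lesssim\omega$, the Neumann data in \eqref{eq:neu} are $\lesssim Y_j$ in $H^{j-3/2}(\Gamma_I)$. Regularity for the two Laplace problems gives \eqref{eq:claim}.

If $\tau=1$, then $P$ and $P_a$ have a common trace $y$ on $\Gamma_I$. Eliminating $\bm w\cdot\bm n$ from \eqref{eq:neu} gives
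\begin{equation}\label{eq:transm}
\rho_a^{-1}\partial_{\bm n}P_a-\trho^{-1}\partial_{\bm n}P=-s^2\bm u\cdot\bm n-\trho^{-1}(\bm g-s^2\rho_f\bm u)\cdot\bm n .
\end{equation}
Rewrite \eqref{eq:P} and \eqref{eq:Pa} as equations for $(1-\Delta)P$ and $(1-\Delta)P_a$. Let $P^0$ and $P_a^0$ solve these equations, with the same right-hand sides and the same conditions on $\Gamma_{\#D}$, but with zero trace on $\Gamma_I$. Their $H^j$ norms are $\lesssim Y_j$.

Let $\Lambda_p$ and $\Lambda_a$ be the Dirichlet-to-Neumann maps of $1-\Delta$ on $\Gamma_I$, with homogeneous conditions on $\Gamma_{\#D}$. Then $\partial_{\bm n}P=\partial_{\bm n}P^0+\Lambda_py$ and $\partial_{\bm n}P_a=\partial_{\bm n}P_a^0-\Lambda_ay$. So \eqref{eq:transm} becomes
\[
(\rho_a^{-1}+\trho^{-1})\Lambda_ay=y'-\trho^{-1}(\Lambda_p-\Lambda_a)y,\qquad\text{with }\norm{y'}_{H^{j-3/2}(\Gamma_I)}\lesssim Y_j .
\]
The operator $\Lambda_a$ is elliptic of order one, and $\Lambda_p-\Lambda_a$ has order zero. Moreover $|\trho^{-1}|\le\rho_w^{-1}$, and $|\rho_a^{-1}+\trho^{-1}|\ge\rho_a^{-1}$ because $\Real\trho>0$. Hence, uniformly in $s$,
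\[
\norm y_{H^{j-1/2}(\Gamma_I)}\lesssim Y_j+\norm y_{H^{j-3/2}(\Gamma_I)}\lesssim Y_j .
\]
Regularity for the problems with Dirichlet data $y$ on $\Gamma_I$ gives \eqref{eq:claim}.

Together, \eqref{eq:ureg} and \eqref{eq:claim} give $X_j\lesssim Y_j$, which closes the induction. Finally, $\norm\varphi_j\lesssim TX_j$, and \eqref{eq:w} gives $\norm{\bm w}_j\lesssim T^2(\norm G_j+X_{j+1})+X_j$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
We may assume $A>0$. Let $f=e^{iAy}$, and let $\Pi_p$ be the orthogonal projection of $L^2(-1,1)$ onto $\mathcal P_p$. Fix a real function $\chi\in C_c^\infty(-1,1)$ with integral one. For $0<r<1$ put $g(y)=\chi(y/r)e^{iAy}$. Then $(f,g)=r$ and $\norm g=r^{1/2}\norm\chi$.

The Legendre operator $\mathcal L=-\partial_y(1-y^2)\partial_y$ satisfies $\mathcal Lg-A^2g=-A^2y^2g+O_r(A)$. Hence
\[
\norm{(\mathcal L-A^2)g}\le A^2r^{5/2}\norm\chi+C_rA .
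\]
We have $\Pi_p\mathcal Lg=\mathcal L\Pi_pg$, and the eigenvalues of $\mathcal L$ on $\mathcal P_p$ are at most $p(p+1)\le A^2/\theta^2+A$. For $A$ larger than a constant depending only on $\theta$, it follows that
\[
\norm{\Pi_pg}\le\frac2{1-\theta^{-2}}\big(r^{5/2}\norm\chi+C_r/A\big).
\]
We choose first $r$ small and then $A_0$ large, both depending only on $\theta$, so that $\sqrt2\,\norm{\Pi_pg}\le r/2$ for $A\ge A_0$. Then
\[
\norm{f-\Pi_pf}\,\norm g\ge|(f,g)-(f,\Pi_pg)|\ge r/2 ,
\]
which is the claim for $A\ge A_0$.

If $\theta p\le A\le A_0$, only finitely many degrees occur. For each of them, $\norm{f-\Pi_pf}$ is a continuous positive function of $A$ on a compact interval, and so it has a positive minimum.
\end{proof}

\end{document}
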